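\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\def\ot{\otimes}
\def\ol{\overline}
\def\H{\mathcal H}
\def\E{\mathbb E}

\begin{document}

\title{Universal Hopf algebras coacting on generic $\Omega$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Manin--Tambara universal coacting Hopf algebra of a generic finite dimensional $\Omega$-algebra in characteristic zero, for every finite signature $\Omega$ and every sufficiently large dimension. A few elementary signatures aside, there are two possibilities, separated by parity. If all operations are multilinear forms in an odd number of variables, or all are duals of such forms, the Hopf algebra is very large. We find its Poincar\'e--Birkhoff--Witt decomposition, its simple comodules and its tensor invariants, and show that its monoidal category of comodules depends neither on the algebra nor on its dimension. In all other cases every Hopf algebra coacts by scalars. In particular, almost every nonassociative algebra has no quantum symmetry at all. The same methods describe Manin's Hopf algebra of a generic quadratic algebra for a wide range of numbers of relations.
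\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Automorphisms, derivations and group gradings are all instances of (co)actions of Hopf algebras, often called quantum symmetries. The quantum symmetries of a finite dimensional algebra $A$ are controlled by one object, the universal coacting Hopf algebra $\H^\square(A)$ of Yu.\,I.~Manin~\cite{Manin} and D.~Tambara~\cite{Tambara}. A.\,L.~Agore, A.\,S.~Gordienko and J.~Vercruysse~\cite{AGV} extended its construction to \textit{$\Omega$-algebras}, i.e.\ vector spaces with a family of linear maps between their tensor powers. They also proved that its finite dual is the universal acting Hopf algebra. The problem behind their work is to classify the (co)actions on a given algebra.

The Hopf algebra $\H^\square(A)$ comes with generators and relations, but from these it is hard to see even whether it is bigger than the base field. Its comodules are understood for vector spaces without operations~\cite{Takeuchi, Nichols, Chirvasitu}, for nondegenerate bilinear forms~\cite{DVL, Bichon03} and, in the graded setting, for Koszul Artin--Schelter regular algebras~\cite{RVdB}. The quantum symmetries of the two dimensional unital algebras were classified in~\cite{GP}. For preregular forms in $m\geqslant 3$ variables, J.~Bichon and M.~Dubois-Violette~\cite{BDV} found a finite presentation and showed by examples that the uniform picture of the case $m=2$ breaks down.

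The aim of this paper is to compute $\H^\square(A)$ for \textit{almost all} $\Omega$-algebras. A generic algebra has no nontrivial automorphisms (see~\cite{Popov} and, over finite fields,~\cite{BO}). Almost all graphs~\cite{LMR} and generic quantum graphs~\cite{CSW} admit no nontrivial action of a compact quantum group. In the compact setting the adjoint of an intertwiner is again an intertwiner, which supplies invariant operators; in~\cite{CSW} one starts from such an operator with simple spectrum. An arbitrary Hopf algebra offers no adjoints, and the answer turns out to be different.

Our main result is Theorem~\ref{TheoremMain}. It covers all finite signatures, and for a single generic $m$-linear form with $m\geqslant 3$ it says the following. If $m$ is even, then $\H^\square(A)$ is the group algebra of $\mathbb Z/m\mathbb Z$. If $m$ is odd and $\dim A$ is large, then $\H^\square(A)$ has exponential growth, although $A$ carries no nonscalar grading. Its simple comodules are indexed by all words in $A, A^*, A^{**},\ldots$, and its monoidal category of comodules is independent of the form and of $\dim A$. A generic multiplication $A\ot A\to A$ has as many structure constants as a trilinear form, yet its universal Hopf algebra is trivial.

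The reason for the dichotomy is that a generic tensor with an even number of legs can be read as an invertible square matrix, and the inverse of a colinear map is colinear. A multiplication can be composed with itself to produce such a tensor, while odd forms cannot be composed with each other. To prove that odd forms cause no collapse of any other kind, we establish a Poincar\'e--Birkhoff--Witt theorem. Its triangular shape is modelled on the work of T.~Raedschelders and M.~Van den Bergh~\cite{RVdB}, where the necessary exactness comes from Koszulity and regularity. Here we obtain it from a spectral gap criterion for spin chains~\cite{FNW}, applied to random tensors in the spirit of~\cite{Lemm}.

The paper has three further sections. Section~\ref{SectionRigid} finds the signatures for which generic algebras have only scalar coactions. Section~\ref{SectionOdd} treats odd forms, allowing several vector spaces at once. In Section~\ref{SectionMain} we combine the two results and apply them to nonassociative algebras and to Manin's quadratic algebras.

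We now fix notation. The base field $F$ is algebraically closed of characteristic $0$. Comodules are right comodules, and antipodes need not be bijective. The dual $W^*$ of a finite dimensional comodule is a comodule, and the maps $\ev\colon W^*\ot W\to F$ and $\coev\colon F\to W\ot W^*$ are colinear. We identify $(U\ot W)^*$ with $W^*\ot U^*$ and denote identity maps by $1$. We put $[n]=\{1,\ldots,n\}$. Given a basis $e_1,\ldots,e_n$ and a word $x\in[n]^k$, we write $e_x=e_{x_1}\ot\dots\ot e_{x_k}$, and $(e^x)_x$ is the dual basis.

\section{Signatures with only scalar coactions}\label{SectionRigid}

\subsection{Generic $\Omega$-algebras and their gradings}

Let $\Omega$ be a finite signature. An operation $\omega\colon A^{\ot s}\to A^{\ot t}$ has \textit{type} $(s,t)$ and $s+t$ \textit{legs}. It is a \textit{form} if $t=0$ and a \textit{coform} if $s=0$. Operations without legs impose no condition, so we assume there are none. A \textit{coaction} of a Hopf algebra on an $\Omega$-algebra $A$ is a comodule structure for which all operations are colinear.

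For finite dimensional $A$ there is a universal coaction $e_b\mapsto\sum_a e_a\ot u_{ab}$, whose Hopf algebra is $\H^\square(A):=\H^\square(A,\End_F(A))$; see~\cite[Section~4.2]{AGV}. Being a Hopf envelope, it is presented by the generators $S^i(u_{ab})$, $i\geqslant 0$, and relations whose coefficients are integer polynomials in the structure constants of $A$.

\begin{definition}
A finite dimensional $\Omega$-algebra is \textit{generic} if its structure constants in some basis are algebraically independent over $\mathbb Q$. A coaction is \textit{scalar} if it has the form $a\mapsto a\ot g$. The signature $\Omega$ is \textit{rigid} if all coactions on generic $\Omega$-algebras of dimension $n\geqslant 2$ are scalar.
\end{definition}

Over $\mathbb C$ the nongeneric algebras lie in a countable union of hypersurfaces. In view of the presentation above, rigidity can be tested on one generic complex algebra of each dimension.

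A signature containing a rigid one is rigid. Let $\Omega^*$ be obtained from $\Omega$ by exchanging $s$ and $t$. The transposed operations make $A^*$ a generic $\Omega^*$-algebra, and a coaction on $A$ is scalar if the dual coaction is. Hence $\Omega$ is rigid if and only if $\Omega^*$ is. We refer to this as \textit{duality}.

\begin{lemma}\label{LemmaGrading}
Suppose that $\Omega$ contains an operation with at least three legs, or an operation with two legs and at least one more operation. If a coaction makes a generic $\Omega$-algebra $A$ a direct sum of one dimensional comodules, then it is scalar.
\end{lemma}
\begin{proof}
Such a coaction is a grading by the group of grouplike elements. Let $n_1,\ldots,n_r$ be the dimensions of its nonzero components. Suppose $r\geqslant 2$, so that $\kappa:=n^2-\sum n_i^2>0$.

Consider a homogeneous operation with $m\geqslant 2$ legs and fix homogeneous basis vectors in $m-2$ of them. The degree in either remaining leg determines the degree in the other. This leaves at most $\sum n_i^2$ nonzero coefficients. So homogeneous operations form a coordinate subspace of codimension at least $n^{m-2}\kappa$. For $m=1$ the codimension is at least $1$.

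By the assumption, the $\Omega$-algebra structures compatible with the grading form a coordinate subspace $\Lambda$ of codimension greater than $\kappa$. It is stable under $\prod\mathrm{GL}_{n_i}$, which has codimension $\kappa$ in $\mathrm{GL}_n$. Thus $\mathrm{GL}_n\Lambda$ lies in a proper subvariety defined over $\mathbb Q$ and contains no generic point.
\end{proof}

\subsection{Limits of colinear maps}

Let $A$ be any $\Omega$-algebra on $\mathbb C^n$, and choose generic algebras $A_\nu$ on the same space converging to $A$. Call a linear map between tensor products of copies of $A$ and $A^*$ \textit{admissible} if it is the limit of a sequence of $\H^\square(A_\nu)$-colinear maps. The operations of $A$ and the maps $\ev$, $\coev$ are admissible. So are composites, tensor products and inverses of admissible maps.

\begin{lemma}\label{LemmaSpectrum}
Suppose that for some $t\geqslant 1$ an admissible operator $\theta$ on $A^{\ot t}$ is diagonal in the basis $(e_p)$ and has pairwise distinct eigenvalues. Then for large $\nu$ the comodule $A_\nu$ is a direct sum of one dimensional comodules.
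\end{lemma}
\begin{proof}
Let $\theta_\nu\to\theta$ be colinear and fix $a\in[n]$. For large $\nu$ some spectral projection $\pi_\nu$ of $\theta_\nu$ has rank one and tends to the coordinate projection onto $e_a^{\ot t}$. It is a polynomial in $\theta_\nu$, hence colinear. On $A_\nu^{\ot(t+1)}$ we have
\[(1\ot\pi_\nu)(\pi_\nu\ot1)(1\ot\pi_\nu)=\theta_{a,\nu}\ot\pi_\nu\]
for a unique operator $\theta_{a,\nu}$ on $A_\nu$. This operator is colinear, since the image of $\pi_\nu$ is a one dimensional comodule and grouplike elements are invertible. It tends to the coordinate projection onto $e_a$. So for large $\nu$ the colinear operator $\sum_a a\,\theta_{a,\nu}$ has $n$ distinct eigenvalues.
\end{proof}

\subsection{Rigid signatures}

\begin{proposition}\label{PropositionSingle}
A single operation of type $(s,t)$ with $s+t\geqslant 3$ is rigid, unless it is a form or a coform with an odd number of legs.
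\end{proposition}
\begin{proof}
By duality we may assume $s\geqslant t$. By Lemmas~\ref{LemmaGrading} and~\ref{LemmaSpectrum} it suffices to exhibit one operation $\omega$ on $\mathbb C^n$ that admits an operator $\theta$ as in Lemma~\ref{LemmaSpectrum}. Below, the numbers $c_x$ are algebraically independent. If $s=t$, take $\theta=\omega$ with $\omega(e_p)=c_pe_p$.

Let $t=0$ and $s=2k\geqslant 4$. Put $\omega(e_x\ot e_y)=\delta_{xy}c_x$ for $x,y\in[n]^k$. The admissible map $f=(\omega\ot1)(1\ot\coev)\colon e_x\mapsto c_xe^x$ is invertible. Hence the coform $\xi=(1\ot f^{-1})\coev=\sum_xc_x^{-1}e_x\ot e_x$ is admissible. The operator $\theta=(\omega\ot1)(1\ot\xi)$ on $A$ multiplies $e_a$ by
\[\sum_{y\in[n]^{k-1}}c_{ay}/c_{ya}.\]
For $b\ne a$ the variable $c_{b\ldots ba}$ occurs with a negative exponent in this sum, and in none of the sums for other basis vectors. So the eigenvalues are distinct.

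Now let $s>t\geqslant 1$ and $D=s-t$. Write $\ol v$ for the last $t$ letters of a word $v$. Suppose we have an admissible map of the form
\[\Phi(e_p\ot e_y\ot e_z)=M_p(y,z)\,e_p\qquad(p\in[n]^t,\ y,z\in[n]^l)\]
in which every matrix $M_p$ is invertible. Then $f\colon e_p\ot e_y\mapsto\sum_zM_p(y,z)e_p\ot e^z$ is admissible and invertible. Therefore $\Psi=(1^{\ot l}\ot f^{-1})(1^{\ot t}\ot\coev)$ is admissible, and
\[\Psi(e_p)=\sum_{z,y}M^{-1}_{\ol{pz}}(z,y)\,e_p\ot e_z\ot e_y.\]

If $D=2l$, take $\omega(e_p\ot e_y\ot e_z)=\delta_{yz}c_pe_p$ and $\Phi=\omega$. The operator $\theta=\omega\Psi$ multiplies $e_p$ by $\sum_zc_p/c_{\ol{pz}}$. This eigenvalue has positive degree in $c_p$, and no other eigenvalue does.

Finally let $D=2j-1$. Let $\Gamma_{ab}=1+\delta_{ab}$. The entries $\Gamma^{ab}=\delta_{ab}-\frac1{n+1}$ of the inverse matrix are all nonzero. For $x,v\in[n]^{j-1}$ and $a\in[n]$ put
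\[\omega(e_p\ot e_x\ot e_a\ot e_v)=\delta_{xv}\,c_p\,\Gamma_{p_ta}\,e_p,\]
and let $\Phi=\omega(1^{\ot j}\ot\omega\ot1^{\ot(j-1)})$, so that $l=D$. For $y=xav$ and $z=bv'x'$, where $b\in[n]$ and $x',v'\in[n]^{j-1}$, we get
\[M_p(y,z)=\delta_{xx'}\delta_{vv'}\,c_pc_{\ol{pxa}}\,\Gamma_{p_ta}\Gamma_{ab},\qquad
M_p^{-1}(z,y)=\frac{\delta_{xx'}\delta_{vv'}\,\Gamma^{ba}}{c_pc_{\ol{pxa}}\,\Gamma_{p_ta}}.\]
Take $\theta=\omega(\omega\ot1^{\ot D})\Psi$. A pair $(z,y)$ contributes only if $x=v=v'=x'$ and the word $z=bxx$ begins with $x$. This forces $x=b^{j-1}$. Hence $\theta$ multiplies $e_p$ by
\[\sum_{a,b}\frac{\Gamma_{p_ta}\Gamma_{p_tb}\Gamma^{ba}}{\Gamma_{ba}}\cdot
\frac{c_p^2}{c_{\ol{pb^D}}\;c_{\ol{pb^{D+j-1}a}}}.\]
The two subscripts in the denominator end in $b$ and $a$. So a term with $a=b\ne p_t$ cannot cancel, and this eigenvalue has degree $2$ in $c_p$. No other eigenvalue has positive degree in $c_p$.
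\end{proof}

\begin{proposition}\label{PropositionPair}
A form with $m$ legs together with a coform with $m'$ legs is a rigid signature whenever $m+m'\geqslant 3$.
\end{proposition}
\begin{proof}
Denote the generic operations by $w$ and $\xi$. We use induction on $m+m'$, and by duality we may assume $m\geqslant m'$.

If $m=m'$, then $(w\ot1)(1\ot\xi)$ is a colinear operator on $A$. For fixed $\xi$ it depends on $w$ through a surjective linear map, so it is generic and has distinct eigenvalues. Now apply Lemma~\ref{LemmaGrading}.

If $m>m'$, then $w(1^{\ot(m-m')}\ot\xi)$ and $\xi$ are, for the same reason, a generic pair with $m-m'$ and $m'$ legs. The induction hypothesis applies unless $(m,m')=(2,1)$.

In that case let $W$ be the matrix of $w$. The coform with matrix $W^{-1}$ is colinear. Contracting with $w$ and then with this coform shows that $T=(W^{-1})^{\mathsf t}W$ maps coinvariant vectors to coinvariant vectors. The operator $T$ has distinct eigenvalues, as it does for an antidiagonal $W$ with independent entries. So the vectors $T^i\xi$ span $A$, and the coaction is trivial.
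\end{proof}

\begin{theorem}\label{TheoremRigid}
A finite signature $\Omega$ is rigid except possibly in the following cases:
\begin{enumerate}
\item[(a)] all operations are forms with an odd number of legs, or all are coforms with an odd number of legs;
\item[(b)] $\Omega$ consists of one operation with two legs;
\item[(c)] all operations have one leg.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume that none of the three cases holds. By Proposition~\ref{PropositionSingle} we may suppose that each operation has two legs or is an odd form or coform.

If some operation has two legs, there is another operation. If one of them has type $(1,1)$, it has distinct eigenvalues and Lemma~\ref{LemmaGrading} applies. Otherwise both are forms or coforms. Replacing the one with two legs by its inverse if necessary, we obtain a generic pair as in Proposition~\ref{PropositionPair}.

If no operation has two legs, then $\Omega$ contains an odd form and an odd coform, one of which has at least three legs. Proposition~\ref{PropositionPair} applies again.
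\end{proof}

\section{Universal coactions on systems of odd forms}\label{SectionOdd}

\subsection{Words and elementary maps}

Fix a \textit{shape}. By this we mean a finite set of sorts $\sigma$, a number $\iota(\sigma)\in\{0,-1\}$ for each sort, and a finite list of words of odd length in the sorts. A \textit{system} $A$ consists of finite dimensional spaces $A_\sigma$ and, for each word $\sigma_1\ldots\sigma_m$ in the list, a linear form on $A_{\sigma_1}\ot\dots\ot A_{\sigma_m}$. Generic systems are defined as before.

A \textit{letter} is a pair $X=(\sigma,i)$ with $i\in\mathbb Z$. It is \textit{allowed} if $i\geqslant\iota(\sigma)$. Put $X^*=(\sigma,i+1)$. Let $A_X$ be $A_\sigma$ for even $i$ and $A_\sigma^*$ for odd $i$. For a word $\lambda$ in letters, $|\lambda|$ is its length and $A_\lambda$ is the corresponding tensor product. The word $\lambda^*$ is obtained by reversing $\lambda$ and starring its letters.

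\begin{definition}
A \textit{coaction} of a Hopf algebra on $A$ is a choice of comodule structures on the spaces $A_{(\sigma,\iota(\sigma))}$ with the following property. When the other allowed letters are given the successive dual structures, all forms $A_{(\sigma_1,0)}\ot\dots\ot A_{(\sigma_m,0)}\to F$ are colinear.
\end{definition}

With one sort, $\iota=0$ gives coactions preserving odd forms. The choice $\iota=-1$ gives coactions preserving odd coforms, since a map is colinear if and only if its transpose is.

Consider one of the forms, with $m=2k+1$ legs. Put $X_j=(\sigma_j,0)$ for $1\leqslant j\leqslant m$, and extend this to all $j\in\mathbb Z$ by $X_{j-m}=X_j^{**}$. Cyclic rotation of the arguments gives a form on $X_{p+1}\ldots X_{p+m}$ for every $p$, and hence maps
\[f_{p,s}\colon X_{p+1}\ldots X_{p+s}\longrightarrow X_{p+m}^*\ldots X_{p+s+1}^*\qquad(0\leqslant s\leqslant m).\]
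Here and below we write a word in place of its space, because the maps and the identities between them make sense in every system. We have
\begin{equation}\label{EqMates}
\begin{aligned}
f_{p,s-1}&=(f_{p,s}\ot1)(1\ot\coev),& f_{p,s}&=(1\ot\ev)(f_{p,s-1}\ot1),\\
f_{p-1,s+1}&=(\ev\ot1)(1\ot f_{p,s}),& f_{p,s}&=(1\ot f_{p-1,s+1})(\coev\ot1).
\end{aligned}
\end{equation}
Call a map \textit{allowed} if all letters of its source and target are allowed. The steps $(p,s)\mapsto(p,s-1)$ and $(p,s)\mapsto(p-1,s+1)$ replace one letter by its dual, so they take allowed maps to allowed maps. Any two pairs lead by such steps to a common pair. Hence, by~\eqref{EqMates}, if one allowed $f_{p,s}$ is colinear, then all are.

Put $g_p=f_{p,k}$ and $h_p=f_{p,k+1}$. Their transposes are $g_p^*=h_{p-k-1}$ and $h_p^*=g_{p-k}$. From now on all words and maps are allowed.

\begin{definition}
A \textit{raising map} is one of $\coev\colon\varnothing\to XX^*$ or $g_p$, tensored on both sides with identities. A \textit{lowering map} is one of $\ev\colon X^*X\to\varnothing$ or $h_p$, tensored in the same way. Maps of both kinds are called \textit{elementary}. The \textit{block} of a raising (lowering) map is the interval of its target (source) that it affects.
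\end{definition}

Raising maps increase the length of a word and lowering maps decrease it. We regard an elementary map as a symbol that remembers its form, its index $p$ and its position.

\begin{lemma}\label{LemmaOverlap}
Let $g$ be a raising map with target $\lambda$ and $h$ a lowering map with source $\lambda$. Then $hg$ is an identity or a composite of elementary maps between words shorter than $\lambda$.
\end{lemma}
\begin{proof}
If the blocks are disjoint, the two maps can be applied in the opposite order. Suppose they meet. The block of $g_p$ consists of odd letters and that of any $h_{p'}$ of even letters, so these cannot meet. The blocks of $\ev$ and $\coev$ contain one letter of each parity and cannot coincide. Thus the two blocks share exactly one letter, at an end of each. If $h$ and $g$ come from $\ev$ and $\coev$, then $hg$ is an identity. Otherwise $hg$ is elementary by~\eqref{EqMates}.
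\end{proof}

Two raising maps with the same target are \textit{linked at distance $j$}, where $1\leqslant j\leqslant k$, if they come from $g_p$ and $g_{p-j}$ for the same form and the second block lies $j$ places to the right of the first. By~\eqref{EqMates} both images contain the image of $f_{p,k-j}$, tensored with identities. We call the latter their \textit{common part}. It is contained in the common part of any two maps of the chain $g_p,g_{p-1},\ldots,g_{p-j}$.

If raising maps $g,g'$ have disjoint blocks or are linked at distance $1$, then $gq=g'q'$ for evident raising maps $q,q'$. In the linked case this is the identity
\[(g_p\ot1)(1\ot\coev)=f_{p,k-1}=(1\ot g_{p-1})(\coev\ot1).\]
We call these identities \textit{standard squares}. Likewise there are standard squares $qh=q'h'$ of lowering maps, whose transposes are standard squares of raising maps. For a word $\lambda$ consider the sums of all raising maps into $\lambda$ and of the transposes of all lowering maps out of $\lambda$:
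\[\gamma_\lambda\colon\bigoplus_{g\colon\mu\to\lambda}A_\mu\to A_\lambda,\qquad
\delta_\lambda\colon\bigoplus_{h\colon\lambda\to\mu}A_\mu^*\to A_\lambda^*.\]
A standard square $gq=g'q'$ gives elements $(qy,-q'y)$ of $\Ker\gamma_\lambda$, and similarly for $\delta_\lambda$. We call them \textit{standard syzygies}.

\begin{definition}
A system is \textit{regular} if $\Ker\gamma_\lambda$ and $\Ker\delta_\lambda$ are spanned by standard syzygies for every $\lambda$.
\end{definition}

\subsection{A Poincar\'e--Birkhoff--Witt theorem}

Let $A$ and $B$ be systems of the same shape, not necessarily of the same dimensions. Concatenation makes $\mathcal T=\bigoplus_\lambda B_\lambda^*\ot A_\lambda$ a free algebra, graded by length. For a composite $f\colon\mu\to\lambda$ of elementary maps put
\[r_f(\varphi\ot x)=\varphi\ot f_Ax-f_B^*\varphi\ot x\qquad(\varphi\in B_\lambda^*,\ x\in A_\mu).\]
Then
\begin{equation}\label{EqLeibniz}
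r_{f_2f_1}(\varphi\ot x)=r_{f_2}(\varphi\ot f_1x)+r_{f_1}(f_2^*\varphi\ot x).
\end{equation}
The images of $r_f$ for all elementary $f$ span an ideal $I$. Put $\H(B,A)=\mathcal T/I$.

Matrix comultiplication, the trace, and the flip $B_\lambda^*\ot A_\lambda\to A_{\lambda^*}^*\ot B_{\lambda^*}$ respect the relations. For the flip, note that it sends $r_f$ to $-r_{f^*}$ and that $f^*$ is elementary. We thus obtain maps
\[\H(B,A)\to\H(B,A')\ot\H(A',A),\qquad\H(A,A)\to F,\qquad\H(B,A)\to\H(A,B).\]
The antipode axioms on generators are the relations for $\ev$ and $\coev$. So the algebras $\H(B,A)$ form a cogroupoid in the sense of~\cite{Bichon14}, and $\H(A,A)$ is a Hopf algebra.

For $B=A$ the relations say that $A_{X^*}$ is the dual comodule of $A_X$ and that all $g_p$, $h_p$ are colinear. By~\eqref{EqMates} the latter is equivalent to colinearity of the forms. Therefore $\H(A,A)$ is the universal Hopf algebra coacting on $A$.

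Define
\[N_A(\lambda)=\sum_g\im g\subseteq A_\lambda,\qquad Z_A(\lambda)=\bigcap_h\Ker h\subseteq A_\lambda,\]
where $g$ runs over raising maps into $\lambda$ and $h$ over lowering maps out of $\lambda$.

\begin{theorem}\label{TheoremPBW}
If $A$ and $B$ are regular, then for the filtration by length
\begin{equation}\label{EqPBW}
\gr\H(B,A)\cong\bigoplus_\lambda Z_B(\lambda)^*\ot\bigl(A_\lambda/N_A(\lambda)\bigr).
\end{equation}
In particular, $\H(B,A)\ne0$.
\end{theorem}
\begin{proof}
The right hand side is the quotient of $\mathcal T$ by the leading terms of the defining relations. Let $I_d$ be spanned by the images of $r_f$ for elementary $f$ between words of length at most $d$. It suffices to show that an element of $I_d$ with zero component of length $d$ lies in $I_{d-1}$. Indeed, by descending induction every element of $I$ of length at most $d$ then lies in $I_d$.

We may treat each word $\lambda$ of length $d$ separately. Let $P$ be the domain of $\gamma_\lambda$ for $A$ and $Q$ the domain of $\delta_\lambda$ for $B$. The relations with leading word $\lambda$ are parametrized by $(B_\lambda^*\ot P)\oplus(Q\ot A_\lambda)$, and the leading term is given by $(1\ot\gamma_\lambda,\,-\delta_\lambda\ot1)$. By linear algebra the kernel of this map is spanned by $B_\lambda^*\ot\Ker\gamma_\lambda$, by $\Ker\delta_\lambda\ot A_\lambda$, and by the pairs $(\delta_\lambda\varphi\ot y,\ \varphi\ot\gamma_\lambda y)$.

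For a standard square $gq=g'q'$, formula~\eqref{EqLeibniz} gives
\[r_g(\varphi\ot qy)-r_{g'}(\varphi\ot q'y)=r_{q'}(g'^*\varphi\ot y)-r_q(g^*\varphi\ot y)\in I_{d-1}.\]
By regularity this settles the first family, and the second is symmetric. The third family gives sums of the elements
\[r_g(h^*\varphi\ot y)+r_h(\varphi\ot gy)=r_{hg}(\varphi\ot y).\]
These lie in $I_{d-1}$ by Lemma~\ref{LemmaOverlap} and~\eqref{EqLeibniz}.

Finally, the empty word contributes the summand $F$ to~\eqref{EqPBW}.
\end{proof}

\subsection{Regularity of generic systems}

In this subsection we work with real systems and give all spaces the inner products for which the product bases are orthonormal. For a raising map $b$ with target $\lambda$, let $U_b$ be its image and $P_b$ the orthogonal projection onto $U_b$. If $b$ and $b'$ are linked, let $P_{bb'}$ be the projection onto their common part. Otherwise put $P_{bb'}=0$.

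The number of raising maps into $\lambda$ whose blocks meet a given block is bounded by a number $D\geqslant1$ depending only on the shape. Put $\varepsilon=1/(2D)$. The first step of the next proof is the gap criterion of M.~Fannes, B.~Nachtergaele and R.\,F.~Werner~\cite{FNW}.

\begin{lemma}\label{LemmaGap}
Suppose that all raising maps are injective and that
\begin{equation}\label{EqAngles}
\|P_bP_{b'}-P_{bb'}\|\leqslant\varepsilon
\end{equation}
for all distinct $b,b'$ with the same target and intersecting blocks. Then the system is regular.
\end{lemma}
\begin{proof}
For such $b,b'$ the projections $P=P_b-P_{bb'}$ and $P'=P_{b'}-P_{bb'}$ satisfy $\|PP'\|\leqslant\varepsilon$. Therefore
\[P_bP_{b'}+P_{b'}P_b\geqslant PP'+P'P\geqslant-\varepsilon(P+P')\geqslant-\varepsilon(P_b+P_{b'}).\]
Projections with disjoint blocks commute, so their product is positive semidefinite. Hence any sum $\Sigma$ of the projections $P_b$ over a set of raising maps into $\lambda$ satisfies $\Sigma^2\geqslant(1-D\varepsilon)\Sigma$. That is,
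\begin{equation}\label{EqGap}
\langle\xi,\Sigma\xi\rangle\geqslant\tfrac12\|\xi\|^2\qquad\text{for all }\xi\in\im\Sigma.
\end{equation}

Let $\mathcal B$ be the set of all raising maps into $\lambda$, or the set of transposes of all lowering maps out of $\lambda$. If $g_p$ or $h_p$ is allowed, so is $g_{p-1}$ or $h_{p-1}$. So together with two linked maps $\mathcal B$ contains the whole chain between them. Order $\mathcal B$ by the right ends of the blocks, breaking ties arbitrarily.

Fix $b\in\mathcal B$. Let $Y$ be the sum of the $U_{b'}$ over those $b'<b$ whose blocks are disjoint from that of $b$. These blocks lie to the left of it. Hence the projection onto $Y$ commutes with $P_b$, and $U_b\cap Y$ is the sum of the corresponding spaces $U_b\cap U_{b'}$. Let $Y'$ be the common part of $b$ and the map of $\mathcal B$ linked to it at distance $1$ on the left, or $0$ if there is no such map. We claim that
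\begin{equation}\label{EqIntersection}
U_b\cap\sum_{b'<b}U_{b'}=(U_b\cap Y)+Y'.
\end{equation}

Let $\xi$ lie in the left hand side and be orthogonal to the right hand side. Then $\xi\perp Y$, because the projection of $\xi$ onto $Y$ lies in $U_b\cap Y$. If $b'<b$ and the blocks meet, the image of $P_{bb'}$ lies in $Y'$. Hence $\|P_{b'}\xi\|\leqslant\varepsilon\|\xi\|$ by~\eqref{EqAngles}. For $\Sigma=\sum_{b'<b}P_{b'}$ we obtain
\[\langle\xi,\Sigma\xi\rangle\leqslant D\varepsilon^2\|\xi\|^2\leqslant\tfrac14\|\xi\|^2.\]
Since $\xi\in\im\Sigma$, inequality~\eqref{EqGap} gives $\xi=0$. This proves~\eqref{EqIntersection}.

Now take an element of $\Ker\gamma_\lambda$ or $\Ker\delta_\lambda$ whose last nonzero component is at $b$. By~\eqref{EqIntersection} and injectivity of $b$, this component can be removed by subtracting standard syzygies between $b$ and earlier maps. Induction finishes the proof.
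\end{proof}

For a set $J$ of legs or letters, write $N_J$ for the product of the corresponding dimensions. Let $n\geqslant2$ be the largest of the numbers $\dim A_\sigma$. Let $K$ be the smallest of the numbers $\dim A_\sigma$ and of the ratios $N_J/N_{J^c}$, where $J$ is a cyclic interval of $k+1$ legs of a form with $2k+1$ legs and $J^c$ is its complement. If there is only one sort, then $K=n$.

\begin{proposition}\label{PropositionRegular}
There is a constant $C$, depending only on the shape, such that every generic system with $K\geqslant C\log n$ is regular.
\end{proposition}
\begin{proof}
For each $\lambda$, regularity is the exactness of two complexes whose matrices are integer polynomials in the structure constants. Exactness is a Zariski open condition. So it is enough to find one real system of the given dimensions satisfying the hypotheses of Lemma~\ref{LemmaGap}.

Take the structure constants to be independent standard Gaussian variables. Put $\eta=\sqrt{(\log n)/K}$. Implied constants will depend only on the shape. We use two standard facts. First, a Gaussian $d_1\times d_2$ matrix $W$ satisfies $\E\|W\|^2=O(d_1+d_2)$ \cite[Theorem~4.4.5]{Vershynin}. Second, if $M$ is a linear combination of fixed $d_1\times d_2$ matrices with independent standard Gaussian coefficients, then~\cite[Theorem~4.1.1]{Tropp}
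\begin{equation}\label{EqKhintchine}
\E\|M\|\leqslant\sqrt{2\log(d_1+d_2)\,\max\bigl(\|\E MM^{\mathsf t}\|,\|\E M^{\mathsf t}M\|\bigr)}.
\end{equation}

Let $b,b'$ be raising maps, possibly equal, whose blocks $J,J'$ meet. Denote by $G,G'$ the underlying maps $\coev$ or $g_p$. We rescale $\coev$ to an isometry and divide $g_p$ by the square root of the dimension of its block. Let $y,y'$ be the sources of $G,G'$, and put $x=J\cap J'$, $a=J\setminus J'$, $c=J'\setminus J$. We use the same symbols for the corresponding multi-indices. The relative position of the two images is described by the matrix
\[M=(G\ot1_c)^{\mathsf t}(1_a\ot G'),\qquad M_{(y,c),(a,y')}=\sum_xG(a,x;y)\,G'(x,c;y').\]
If both maps are coevaluations, then $M=1$ for $b=b'$ and $\|M\|\leqslant1/K$ otherwise. So assume, by symmetry, that $b'$ comes from a form $w$.

\smallskip
\textit{Step 1: fluctuations.} Let $\widetilde M$ be defined like $M$, but with $G'$ built from an independent copy $w'$ of $w$. Averaging over $w'$ gives
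\[\E_{w'}\widetilde M\widetilde M^{\mathsf t}=\frac{N_{y'}}{N_{J'}}\,G^{\mathsf t}G\ot1_c,\qquad
\E_{w'}\widetilde M^{\mathsf t}\widetilde M=\frac1{N_x}\,\mathrm{Tr}_x(GG^{\mathsf t})\ot1_{y'},\]
where $\mathrm{Tr}_x$ is the partial trace. The first matrix has expected norm $O(1/K)$. If $G$ is a coevaluation, $x$ is one letter and the second matrix has norm $N_x^{-2}$. Otherwise $\mathrm{Tr}_x(GG^{\mathsf t})=WW^{\mathsf t}/N_J$ for a Gaussian $N_a\times N_xN_y$ matrix $W$. In that case the second matrix has expected norm $O(N_x^{-2}+N_y/N_J)=O(1/K)$. By~\eqref{EqKhintchine}, $\E\|\widetilde M\|=O(\eta)$.

If $b$ does not come from $w$, then $M$ is distributed like $\widetilde M$. If it does, write $M=Q(w,w)$ with $Q$ bilinear. The tensors $w_\pm=(w\pm w')/\sqrt2$ are independent and Gaussian, and
\[Q(w,w)-Q(w',w')=Q(w_+,w_-)+Q(w_-,w_+).\]
So by Jensen's inequality $\E\|M-\E M\|\leqslant2\E\|\widetilde M\|=O(\eta)$.

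\smallskip
\textit{Step 2: the mean.} Let $b$ and $b'$ both come from $w$. A letter of $x$ that represents the leg $i$ of $w$ in $b$ represents the leg $i+\tau$ in $b'$, for a fixed $\tau\in\mathbb Z/m\mathbb Z$. Since a letter and the leg it represents determine the subscript of $X_j^*$, we have $\tau=0$ exactly when $b=b'$ or $b,b'$ are linked.

If $b=b'$, then $\E M=1$.

If $b,b'$ are linked, the legs of $w$ split as $a,x,c,z$, with $y=(c,z)$ and $y'=(z,a)$. Let $L$ be the isometry from the $z$-space to the $(y,c)$-space that inserts a normalized coevaluation on $c$. Let $L'$ be the analogous isometry to the $(a,y')$-space. Direct computation gives
\[\E M=LL'^{\mathsf t},\qquad(G\ot1_c)L=(1_a\ot G')L'=:\widehat G,\]
and the image of $\widehat G$ is the common part of $b$ and $b'$.

Let $\tau\ne0$. Then $\E M$ is $(N_JN_{J'})^{-1/2}$ times a sum of matrix units. There is one unit for each multi-index $(\alpha_i)$ of $w$ such that $\alpha_i=\alpha_{i+\tau}$ for all legs $i$ in $x$. The position of the unit records all $\alpha_i$ with $i$ outside $x$. As $m$ is odd, every orbit of $i\mapsto i+\tau$ has at least three equally spaced elements. So it meets the complement of $x$, which contains $k\geqslant m/3$ consecutive legs. Therefore the position determines the whole multi-index, and the units are distinct. Let $N$ be the number of coefficients of $w$. Since $N_J^2\geqslant KN$ and $N_{J'}^2\geqslant KN$, the squared Hilbert--Schmidt norm of $\E M$ is at most $N/(N_JN_{J'})\leqslant1/K$.

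\smallskip
\textit{Step 3: conclusion.} Only boundedly many different matrices $M$ occur, since $g_p$ depends as a linear map only on $p$ modulo $m$. Hence for some choice of structure constants the following hold simultaneously, up to errors of norm $O(\eta)$: $G^{\mathsf t}G=1$ for all raising maps, $M=LL'^{\mathsf t}$ for linked pairs, and $M=0$ for all other distinct pairs with intersecting blocks.

If $\eta$ is small, all $G$ are injective. Up to $O(\eta)$ we then have $P_b=GG^{\mathsf t}$ and $P_bP_{b'}=GMG'^{\mathsf t}$, with identity factors omitted. For an unlinked pair this is $O(\eta)$. For a linked pair it equals $\widehat G\widehat G^{\mathsf t}+O(\eta)=P_{bb'}+O(\eta)$, because $\widehat G^{\mathsf t}\widehat G=1+O(\eta)$. So~\eqref{EqAngles} holds once $C$ is large enough.
\end{proof}

\subsection{Comodules}

The spaces $Z(\lambda)=Z_A(\lambda)$ and $N(\lambda)=N_A(\lambda)$ are $\H(A,A)$-subcomodules of $A_\lambda$. Put
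\[L(\lambda)=Z(\lambda)/\bigl(Z(\lambda)\cap N(\lambda)\bigr).\]
The next argument is the one dimensional case of the quantum Lov\'asz local lemma~\cite{AKS}.

\begin{lemma}\label{LemmaLocal}
If $K$ is larger than a constant depending only on the shape, then $\dim L(\lambda)\geqslant2^{-|\lambda|}\dim A_\lambda$ for every $\lambda$.
\end{lemma}
\begin{proof}
The structure constants generate a field that embeds in $\mathbb C$, so we may assume $F=\mathbb C$ and use Hermitian inner products. The space $Z(\lambda)\cap N(\lambda)^\perp$ embeds in $L(\lambda)$. It is cut out by one constraint for each block of a raising or lowering map. The constraint for a block $J$ consists of at most $N_J/K$ linear equations on the factors in $J$. Blocks have length at most $l$, and at most $c$ of them end at any position, where $l$ and $c$ depend only on the shape.

Let $d_i$ be the dimension of the space of solutions of the constraints within the first $i$ letters, divided by the dimension of the tensor product of these letters. Then $d_0=1$. A tensor satisfying the constraints within the first $i-1$ letters satisfies those to the left of any block ending at $i$. Hence
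\[d_i\geqslant d_{i-1}-\frac1K\sum_{J\text{ ending at }i}d_{i-|J|}.\]
If $K\geqslant2^lc$, induction gives $d_i\geqslant d_{i-1}/2$.
\end{proof}

\begin{theorem}\label{TheoremOdd}
For every shape there is a constant $C$ with the following property. Let $A$ be a generic system with $K\geqslant C\log n$, and let $\H=\H(A,A)$ be its universal coacting Hopf algebra. Then:
\begin{enumerate}
\item $\gr\H\cong\bigoplus_\lambda Z(\lambda)^*\ot\bigl(A_\lambda/N(\lambda)\bigr)$.
\item The $L(\lambda)$, for all words $\lambda$ in the allowed letters, form a complete list of pairwise nonisomorphic simple $\H$-comodules, and $\dim L(\lambda)\geqslant2^{-|\lambda|}\dim A_\lambda$.
\item The Grothendieck ring of finite dimensional $\H$-comodules is the free associative ring on the allowed letters.
\item Every colinear map $A_\mu\to A_\lambda$ is a linear combination of maps built from the forms, evaluations, coevaluations and identities by composition and tensor product.
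\item Up to monoidal equivalence, the category of $\H$-comodules depends only on the shape.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $C$ so large that Proposition~\ref{PropositionRegular} and Lemma~\ref{LemmaLocal} apply. Then (1) follows from Theorem~\ref{TheoremPBW}.

The coefficient space of $L(\lambda)$ is spanned by the elements $\varphi\ot x$ with $x\in Z(\lambda)$ and $\varphi$ vanishing on $N(\lambda)$. By (1), their leading terms span a subspace of dimension $(\dim L(\lambda))^2$ in the $\lambda$-component of $\gr\H$. Therefore the nonzero comodules $L(\lambda)$ are simple and pairwise nonisomorphic.

Next, $N(\lambda)$ is a quotient of a sum of comodules $A_\mu$ with $|\mu|<|\lambda|$, and $A_\lambda/Z(\lambda)$ embeds in such a sum. By induction, the composition factors of $A_\lambda$ are $L(\lambda)$, occurring once, and some $L(\mu)$ with $|\mu|<|\lambda|$. Since the coefficients of the $A_\lambda$ span $\H$, there are no other simple comodules. This proves (2). It also shows that the classes of the $A_\lambda$ form a basis of the Grothendieck ring, which is (3).

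For (4), let $\mathcal U$ be the linear category whose objects are words and whose morphisms are generated by raising maps subject to the standard squares. The spaces $A_\lambda$ form a $\mathcal U$-module. The description of $\Ker\gamma_\lambda$ says that $\mathrm{Tor}_1$ of this module with the simple module at $\lambda$ vanishes. As the generators increase length, Nakayama's lemma shows that the module is free. Explicitly, $A_\lambda=\bigoplus_\mu\mathcal U(\mu,\lambda)\ot T_\mu$, where $T_\mu$ is a complement to $N(\mu)$ in $A_\mu$.

Filter $A_\lambda$ by the subcomodules spanned by the images of morphisms from words of length at most $d$. The $d$-th quotient is a direct sum of comodules $A_\mu/N(\mu)$ with $|\mu|=d$. For $d>0$ these have no nonzero coinvariants. Indeed, suppose $x\notin N(\mu)$ is coinvariant modulo $N(\mu)$. Since $L(\mu)\ne0$, some functional $\varphi$ vanishes on $N(\mu)$ but not on $Z(\mu)$. The element $\varphi\ot x$ of $\H$ is then a scalar, whereas by (1) it has a nonzero leading term of length $d$. So the coinvariants of $A_\lambda$ are spanned by composites of raising maps starting at the empty word. Applying this to the word $\lambda\mu^*$ gives (4).

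For (5), let $B$ be another system as in the statement. By Theorem~\ref{TheoremPBW} all four algebras of the cogroupoid on $\{A,B\}$ are nonzero. In such a cogroupoid the Hopf algebras $\H(A,A)$ and $\H(B,B)$ have monoidally equivalent categories of comodules; see~\cite{Schauenburg} and~\cite[Section~2.2]{Bichon14}.
\end{proof}

\section{Quantum symmetries of generic algebras}\label{SectionMain}

\subsection{The classification}

\begin{theorem}\label{TheoremMain}
Let $\Omega$ be a finite signature without operations of type $(0,0)$. There is a number $n_0=n_0(\Omega)$ such that the following hold for every generic $\Omega$-algebra $A$ of dimension $n\geqslant2$.
\begin{enumerate}
\item Suppose that all operations are forms with an odd number of legs, or all are coforms with an odd number of legs. If $n\geqslant n_0$, then $\H^\square(A)$ is described by Theorem~\ref{TheoremOdd}, the allowed letters being $A,A^*,A^{**},\ldots$\,. In particular, it has exponential growth, and its monoidal category of comodules depends only on $\Omega$.
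\item If $\Omega$ consists of one operation of type $(1,1)$, then $\H^\square(A)$ is the group algebra of the free group of rank $n$. If it consists of one operation of type $(2,0)$ or $(0,2)$, then $\H^\square(A)$ is the Hopf algebra of a nondegenerate bilinear form~\cite{DVL, Bichon03}.
\item Suppose that $\Omega$ consists of $a\geqslant1$ forms and $b\geqslant1$ coforms, each with one leg. If $n\geqslant n_0$, then $\H^\square(A)\cong\H^\square(A')$ for a generic algebra $A'$ of dimension $n-\min(a,b)$ that falls under \textup{(1)}.
\item In all other cases
\[\H^\square(A)\cong F[\mathbb Z/d\mathbb Z],\qquad d=\gcd\{s(\omega)-t(\omega)\mid\omega\in\Omega\},\]
and the universal acting Hopf algebra is the finite dual of this group algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1) there is one sort and $K=n$, so Theorem~\ref{TheoremOdd} applies for large $n$. The products of $j$ of the elements $u_{ab}$ span a space containing the coefficients of a simple comodule of dimension at least $(n/2)^j$. This gives exponential growth.

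In (2), preserving an operator with distinct eigenvalues means preserving its $n$ eigenlines. A generic bilinear form or coform is nondegenerate, and it is colinear together with its inverse.

In (3), suppose $a\geqslant b$. The $b$ vectors span a trivial subcomodule, and the common kernel $A'$ of the first $b$ forms is a complementary subcomodule. Coactions on $A$ therefore correspond to coactions on $A'$ that preserve the restrictions of the other $a-b$ forms, and these restrictions are generic. The case $a<b$ is analogous.

In (4), the universal coaction is $x\mapsto x\ot g$ by Theorem~\ref{TheoremRigid}. Such a coaction preserves the operations if and only if $g^d=1$. The last assertion follows from the duality theorem~\cite[Theorem~4.15]{AGV}, by which the universal acting Hopf algebra of a finite dimensional $\Omega$-algebra is $\H^\square(A)^\circ$.
\end{proof}

\subsection{Nonassociative algebras, multilinear forms and quadratic algebras}

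\begin{corollary}
For every $n\geqslant2$ there is a nonempty Zariski open set of multiplications $F^n\ot F^n\to F^n$ for which every action and every coaction of every Hopf algebra is trivial.
\end{corollary}
\begin{proof}
Here $d=1$. Regard the structure constants as indeterminates. By Theorem~\ref{TheoremMain} the elements $u_{ab}-\delta_{ab}$ lie in the ideal of defining relations over the field of rational functions in these indeterminates. The resulting identities involve finitely many denominators, so they persist on a nonempty open set. There $\H^\square(A)=F$, and its finite dual is $F$ too.
\end{proof}

\begin{example}
Let $A$ carry one generic form with $m\geqslant3$ legs. By Lemma~\ref{LemmaGrading}, $A$ has no nonscalar grading by any group. For even $m$ we have $\H^\square(A)=F[\mathbb Z/m\mathbb Z]$. For odd $m$ and large $\dim A$, the characters of $A,A^*,A^{**},\ldots$ generate a free subalgebra of $\H^\square(A)$, by Theorem~\ref{TheoremOdd}(3). Any two such forms, even on spaces of different dimensions, have monoidally equivalent quantum symmetries.
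\end{example}

Manin's construction~\cite{Manin} was made for quadratic algebras $T(W)/(R)$, where $R\subseteq W\ot W$. His Hopf algebra $\underline{\mathrm{aut}}$ is universal among coactions preserving the grading, i.e.\ among coactions on $W$ for which $R$ is a subcomodule. Call such an algebra \textit{generic} if $R$ has a basis with algebraically independent coordinates.

\begin{corollary}
There is a constant $C'$ with the following property. For a generic quadratic algebra with $n\geqslant2$ generators and $r$ relations, where
\[C'\log n\leqslant r\leqslant\frac{n^2}{C'\log n},\]
Manin's Hopf algebra satisfies all conclusions of Theorem~\ref{TheoremOdd}. Its simple comodules are indexed by the words in $W,R,W^*,R^*,W^{**},R^{**},\ldots$\,. The Hopf algebras of all these quadratic algebras have monoidally equivalent categories of comodules.
\end{corollary}
\begin{proof}
Take sorts $\sigma,\sigma'$ with $\iota(\sigma)=-1$ and $\iota(\sigma')=0$. Put $A_{(\sigma,-1)}=W$ and $A_{(\sigma',0)}=R$. The inclusion $R\to W\ot W$ is colinear if and only if the associated form $W^*\ot W^*\ot R\to F$ is. For this system $K=\min(n,r,n^2/r)\geqslant C'\log n$, and the largest dimension is at most $n^2$. So Theorem~\ref{TheoremOdd} applies with $C'=2C$.
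\end{proof}

\begin{remark}
Two questions are not answered here. We have not determined the least possible $n_0$ in Theorem~\ref{TheoremMain}(1). Nor have we computed the finite dual of $\H^\square(A)$ in that case. Thus we do not know whether a generic odd form with at least three legs, which has many coactions, admits a nonscalar action.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGV} A.\,L. Agore, A.\,S. Gordienko, J. Vercruysse, $V$-universal Hopf algebras (co)acting on $\Omega$-algebras, \textit{Commun. Contemp. Math.} \textbf{25} (2023), 2150095; arXiv:2005.12954.

\bibitem{AKS} A. Ambainis, J. Kempe, O. Sattath, A quantum Lov\'asz local lemma, \textit{J. ACM} \textbf{59} (2012), Art.~24.

\bibitem{BO} Yu. Bahturin, A. Olshanskii, Locally finite varieties of nonassociative algebras, arXiv:2603.09655.

\bibitem{Bichon03} J. Bichon, The representation category of the quantum group of a non-degenerate bilinear form, \textit{Comm. Algebra} \textbf{31} (2003), 4831--4851.

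\bibitem{Bichon14} J. Bichon, Hopf--Galois objects and cogroupoids, \textit{Rev. Un. Mat. Argentina} \textbf{55} (2014), 11--69.

\bibitem{BDV} J. Bichon, M. Dubois-Violette, The quantum group of a preregular multilinear form, \textit{Lett. Math. Phys.} \textbf{103} (2013), 455--468.

\bibitem{Chirvasitu} A. Chirvasitu, Grothendieck rings of universal quantum groups, \textit{J. Algebra} \textbf{349} (2012), 80--97.

\bibitem{CSW} A. Chirvasitu, P.\,M. So{\l}tan, M. Wasilewski, Quantum-rigid random quantum graphs, arXiv:2510.21503.

\bibitem{DVL} M. Dubois-Violette, G. Launer, The quantum group of a non-degenerate bilinear form, \textit{Phys. Lett. B} \textbf{245} (1990), 175--177.

\bibitem{FNW} M. Fannes, B. Nachtergaele, R.\,F. Werner, Finitely correlated states on quantum spin chains, \textit{Comm. Math. Phys.} \textbf{144} (1992), 443--490.

\bibitem{GP} A.\,S. Gordienko, A.\,I. Pekarsky, On the classification of quantum symmetries, arXiv:2511.11923.

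\bibitem{Lemm} M. Lemm, Gaplessness is not generic for translation-invariant spin chains, \textit{Phys. Rev. B} \textbf{100} (2019), 035113.

\bibitem{LMR} M. Lupini, L. Man\v{c}inska, D.\,E. Roberson, Nonlocal games and quantum permutation groups, \textit{J. Funct. Anal.} \textbf{279} (2020), 108592.

\bibitem{Manin} Yu.\,I. Manin, \textit{Quantum groups and noncommutative geometry}, CRM, Universit\'e de Montr\'eal, 1988.

\bibitem{Nichols} W.\,D. Nichols, Quotients of Hopf algebras, \textit{Comm. Algebra} \textbf{6} (1978), 1789--1800.

\bibitem{Popov} V.\,L. Popov, Generic algebras: rational parametrization and normal forms, arXiv:1411.6570.

\bibitem{RVdB} T. Raedschelders, M. Van den Bergh, The Manin Hopf algebra of a Koszul Artin--Schelter regular algebra is quasi-hereditary, \textit{Adv. Math.} \textbf{305} (2017), 601--660.

\bibitem{Schauenburg} P. Schauenburg, Hopf bi-Galois extensions, \textit{Comm. Algebra} \textbf{24} (1996), 3797--3825.

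\bibitem{Takeuchi} M. Takeuchi, Free Hopf algebras generated by coalgebras, \textit{J. Math. Soc. Japan} \textbf{23} (1971), 561--582.

\bibitem{Tambara} D. Tambara, The coendomorphism bialgebra of an algebra, \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{37} (1990), 425--456.

\bibitem{Tropp} J.\,A. Tropp, An introduction to matrix concentration inequalities, \textit{Found. Trends Mach. Learn.} \textbf{8} (2015), 1--230.

\bibitem{Vershynin} R. Vershynin, \textit{High-dimensional probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
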